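\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{axia}{Axiom}
\renewcommand{\theaxia}{\Roman{axia}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\sD}{\mathsf D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
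\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Dirac-Schr\"odinger systems with rough coefficients]
{The regularity threshold in the index theory\\ of Dirac-Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballmann, Br\"uning, and Carron developed the Fredholm theory of
Dirac-Schr\"odinger systems with Lipschitz coefficients. We show that their
theorems on Calder\'on projections and indices hold for coefficients with
modulus of continuity $\varpi$ if and only if
$\int_0^1\varpi(h)^2h^{-2}dh<\infty$. The tangential operators need only have
vanishing mean oscillation. We also determine, for each $\varpi$, all Sobolev
spaces in which the Calder\'on projection is always a compact perturbation of
the spectral projection.
\end{abstract}

\maketitle

\section*{Introduction}

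A \emph{Dirac-Schr\"odinger system} $d$ is given by a family of Hilbert spaces
$H_t=(H,\la G_t\cdot,\cdot\ra)$, $t\in\R_+=[0,\infty)$, and an operator
\begin{equation}\label{intD}
 D=\gamma(\partial+A)+V
\end{equation}
on its sections. Here $\partial$ is a metric connection, the $A_t$ are
self-adjoint with discrete spectrum and common domain, the $\gamma_t$ are unitary
complex structures anticommuting with the $A_t$, and $V$ is a symmetric potential.
Dirac operators take this form near a boundary or along an end. The model case is
the cylinder of Atiyah, Patodi, and Singer \cite{APS}. We write $H^r$ for the
Sobolev scale of $A_0$ and $Q_>,Q_\le,\dots$ for its spectral projections, with
ranges $H^r_>,H^r_\le,\dots$

Ballmann, Br\"uning, and Carron \cite{BBC} treated systems with locally Lipschitz
coefficients and locally bounded potential. They showed that the maximal domain
is locally that of a system with constant coefficients, so that its space of
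boundary values is $\check H=H^{1/2}_\le\oplus H^{-1/2}_>$. For non-parabolic
systems they deduced that the Calder\'on projections differ from $Q_>$ by
operators which are compact in $H^r$ for $|r|\le1/2$, and from this they obtained
their index formulas.

Later developments of this theory, such as \cite{BB,BaB,BGS}, concern smooth
operators on manifolds. The closest work on rough coefficients known to us is that
of Rabier \cite{Ra} and of Frauenfelder and Weber \cite{FW}. They prove the Fredholm
property and compute the index of $\partial_t+A_t$ on
$W^{1,2}(H)\cap L^2(H^1)$ for continuous $A_t$ with invertible ends; in \cite{FW},
spectral boundary conditions are allowed. There the derivative is the plain
$\partial_t$, so the derivative of the metric, which \eqref{intD} contains, does
not occur. Rough dependence on $t$ is also treated by Auscher and Axelsson
\cite{AA}, under a Carleson condition, for the first order systems attached to
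divergence form equations.

We determine how much regularity the results of \cite{BBC} require. The answer is
expressed by the square Dini condition
\begin{equation}\tag{$\mathrm D_s$}
 \int_0^1\frac{\varpi(h)^2}{h^{2s+1}}\,dh<\infty
\end{equation}
on a modulus of continuity $\varpi$. For $1/2\le s<1$, we say that $d$ is \emph{of
class $s$} if the local moduli of continuity of $G$, of $\gamma$, and of a primitive
of the potential satisfy $(\mathrm D_s)$, and if $t\mapsto A_t$ has vanishing mean
oscillation and a Lebesgue point at $0$. The precise axioms are in
Section~\ref{gen}. Thus $A_t$ may be any continuous family, and may even be
discontinuous, and the potential may be a distribution. Class $1/2$ allows
$G$ and $\gamma$ in $C^\alpha$, $\alpha>1/2$, or in $W^{1,2}_\loc$, and
$V\in L^2_\loc$. The systems of \cite{BBC} are of class $s$ for every $s<1$.

Our first result describes the boundary values of the maximal domain. They now
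depend on $d$, but the elliptic boundary conditions do not.

\begin{theo}\label{A}
Let $d$ be of class $s$. There is a projection $P$, with $P-Q_>$ compact in $H^r$
for $|r|\le s$, such that $\sigma\mapsto\sigma(0)$ induces an isomorphism
\[
 \cD_{\max}/\cD_{\min}\cong\check H_d:=PH^{-1/2}\oplus(I-P)H^{1/2}.
\]
A section $\sigma\in\cD_{\max}$ is regular up to $t=0$ if and only if
$\sigma(0)\in H^{1/2}$. The elliptic boundary conditions for $d$, and their
adjoints, are those of the constant system $(H_0,A_0,\gamma_0)$.
\end{theo}

For the global theory we use Carron's non-parabolicity at infinity \cite{Ca}. It is
implied by the non-parabolicity assumed in \cite{BBC}, but does not include unique
continuation from the boundary. It yields an extension $D_\ext$ of $D_{\max}$ to a
space $W\supset\cD_{\max}$, see Section~\ref{fred}. Let $\cC_\ext$ and
$\cC_{\max}$ be the spaces of those boundary values of $\ker D_\ext$ and
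$\ker D_{\max}$ which lie in $H$.

\begin{theo}\label{Bthm}
Let $d$ be of class $s$ and non-parabolic at infinity. Then $\cC_\ext$ and
$\cC_{\max}$ are closed in $H$. The orthogonal projections onto them satisfy
$C_{\max}=\gamma_0^*(I-C_\ext)\gamma_0$, and
\[
 C_\ext-Q_>\quad\text{and}\quad C_{\max}-Q_>
\]
are compact operators in $H^r$ for all $|r|\le s$.
\end{theo}

Even for Lipschitz coefficients, this enlarges the range $|r|\le1/2$ of \cite{BBC}
to $|r|<1$. To state the index formulas, set
\[
 \nu(d):=\dim\{\sigma\in\ker D_\ext:\sigma(0)=0\}-\dim\ker D_{\min}.
\]
This number vanishes if $d$ is non-parabolic in the sense of \cite{BBC}. It also
vanishes if $d$ is \emph{of Fredholm type}, that is, if $W=\cD_{\max}$.

\begin{theo}\label{Cthm}
Let $d$ be of class $1/2$ and non-parabolic at infinity. Let $B$ be an elliptic
boundary condition with closure $\bar B$ in $H$, and let $B_{APS}=H^{1/2}_\le$.
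Then $D_{B,\ext}$ is a Fredholm operator, $(\bar B,\cC_\ext)$ is a Fredholm pair
in $H$, and
\[
 \ind D_{B,\ext}=\ind(\bar B,\cC_\ext)+\nu(d)
 =\ind D_{B_{APS},\ext}+\ind(\bar B,H_>).
\]
\end{theo}

The cobordism theorem and the Bojarski and splitting formulas follow
(Corollaries~\ref{cob} and~\ref{split}).

Our last result shows that $(\mathrm D_s)$ cannot be weakened. By a \emph{modulus}
we mean a continuous, concave, non-decreasing function $\varpi\not\equiv0$ on
$\R_+$ with $\varpi(0)=0$.

\begin{theo}\label{Dthm}
Let $\varpi$ be a modulus. In each of the following cases there is a system with
the stated property for which $\gamma$ is constant, $V=0$, and $G$ and $A$ have
modulus of continuity $O(\varpi)$, are locally Lipschitz on $(0,\infty)$, and are
constant and invertible on $[1,\infty)$.
\begin{enumerate}
\item If $\varpi$ violates $(\mathrm D_{1/2})$: The equation $D\sigma=0$ has
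infinitely many exponentially decaying Lipschitz solutions whose initial values are
orthonormal eigenvectors of $A_0$ with negative eigenvalues.
\item If $\varpi$ violates $(\mathrm D_s)$, where $1/2<s\le1$: The system is of class
$1/2$ and of Fredholm type, and $C_\ext e\notin H^s$ for some eigenvector $e$ of $A_0$.
\item If $\varpi(h)/h$ is unbounded: $G$ is constant and
$\check H_d\not\subset\check H$.
\end{enumerate}
\end{theo}

In (1) the Atiyah-Patodi-Singer problem has an infinite-dimensional space of
classical solutions. Hence the index theory holds for all systems with modulus
$\varpi$ exactly when $\varpi$ satisfies $(\mathrm D_{1/2})$; in particular, it fails
in $C^{1/2}$. More generally, for any $r\in\R$, the compactness assertion of
Theorem~\ref{Bthm} holds in $H^r$ for all systems with modulus $\varpi$ if and only
if $\varpi$ satisfies $(\mathrm D_s)$ with $s=\max(|r|,1/2)$. For Lipschitz
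coefficients, the range $|r|<1$ is optimal. By (3), the description of the maximal
domain on which \cite{BBC} is based holds for no modulus weaker than the Lipschitz
one.

We therefore use a different method. We invert $D$, shifted by an imaginary mass,
between two Besov spaces modelled on $L^\infty$, by freezing the coefficients
separately on each dyadic scale. Several ingredients have known origins. Maximal
regularity in real interpolation spaces goes back to Da Prato and Grisvard
\cite{DG}, and the use of vanishing mean oscillation to Chiarenza, Frasca, and Longo
\cite{CFL}. Condition $(\mathrm D_{1/2})$ is Young's condition for Stieltjes
integrals \cite{Yo}; see \cite{GLT} for parabolic equations driven by paths of
H\"older exponent $>1/2$. The mechanism behind Theorem~\ref{Dthm}(1) is the divergence
of area familiar from rough paths \cite{Ly}. In the smooth case, Calder\'on
projections are constructed from invertible extensions in \cite{Se,BLZ}. The
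description of boundary values by such a projection, and a correction term like
$\nu(d)$, appear in \cite{BGS}. The framework of boundary conditions and Fredholm
pairs is that of \cite{BBC}.

Chapter~\ref{ch1} contains the analysis on the line. Theorem~\ref{A} is proved in
Chapter~\ref{ch2}, Theorems~\ref{Bthm} and~\ref{Cthm} in Chapter~\ref{ch3}, and
Theorem~\ref{Dthm} in Chapter~\ref{ch4}. Two appendices contain auxiliary facts.
The letters $c$ and $C$ stand for positive constants whose values may vary.

\section{Dirac-Schr\"odinger systems of class $s$}\label{ch1}

\subsection{Generalities}\label{gen}
Let $H$ be a separable complex Hilbert space, and fix $s\in[1/2,1)$. A
\emph{system of class $s$} is a quadruple $d=(G,\gamma,A,U)$ subject to two axioms.

\begin{axia}\label{ax1}
$G,\gamma,U$ are maps $\R_+\to\cL(H)$ whose moduli of continuity on compact
intervals satisfy $(\mathrm D_s)$. Each $G_t$ is positive and invertible, with
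$G_0=I$. Each $U_t$ is self-adjoint in $H$. Each $\gamma_t$ is unitary in
$H_t=(H,\la G_t\cdot,\cdot\ra)$, with $\gamma_t^2=-I$.
\end{axia}

\begin{axia}\label{ax2}
The operators $A_t$ are self-adjoint in $H_t$. They have a common domain $H^1$,
compactly embedded in $H$, and locally uniformly equivalent graph norms. The operator
$\gamma_t$ preserves $H^1$ and anticommutes with $A_t$. The map $t\mapsto A_tx$ is
measurable for $x\in H^1$. In the norm of $\cL(H^1,H)$ we have, as $h\to0$,
\[
 \frac1{h^2}\int_a^{a+h}\!\!\int_a^{a+h}\|A_t-A_r\|\,dt\,dr\to0,
 \qquad \frac1h\int_0^h\|A_t-A_0\|\,dt\to0,
\]
the first locally uniformly in $a\in\R_+$.
\end{axia}

Put
\[
 J:=G\gamma,\qquad S:=G\gamma A,\qquad M:=\tfrac12J+U .
\]
In $H$, the operator $J_t$ is skew-adjoint, $S_t$ is self-adjoint with domain $H^1$,
and $J=M-M^*$. The operator of $d$ is
\begin{equation}\label{defD}
 D:=G^{-1}\sD,\qquad \sD u:=Ju'+M'u+Su,
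\end{equation}
in $L^2(\mathcal H)$, the $L^2$-space of the family $(H_t)$. For continuous $F$ and
Lipschitz $u$, the product $F'u$ means the distribution $(Fu)'-Fu'$.

\begin{rem}
In \cite{BBC}, $\partial=\partial_t+\Gamma$ with $\Gamma=\frac12G^{-1}G'$ and
$\gamma'=[\gamma,\Gamma]$. It follows that $G\gamma\Gamma$ has skew part $\frac12J'$
and symmetric part $\frac12G\gamma'$. Thus \eqref{intD} is \eqref{defD} with the
Lipschitz function $U=\int_0^t(\frac12G\gamma'+GV)$. We also note that a function $F$
with $\|F'\|\in L^2$ satisfies $(\mathrm D_{1/2})$. This is Hardy's inequality for the
decreasing rearrangement of $\|F'\|$.
\end{rem}

When no dependence on $t$ is indicated or implied, $A$ and $\gamma$ mean $A_0$ and
$\gamma_0$. The norm of $H^r$ is $\|x\|_r=\|(I+A^2)^{r/2}x\|$, and $\Pi_n$ is the
spectral projection of $A$ for $[-2^n,2^n]$. The form
$\omega(x,y):=\la x,\gamma y\ra$ is a perfect pairing of $H^r$ with $H^{-r}$.

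A projection $P$ is \emph{$s$-admissible} if $P-Q_>$ is a compact operator in $H^r$
for all $|r|\le s$. It suffices that $P-Q_>$ and its formal adjoint are compact in
$H^s$. Indeed, $\Pi_n(P-Q_>)\Pi_n$ then converges to $P-Q_>$ in norm on $H^{\pm s}$,
and one interpolates. If $P$ is $s$-admissible, so is
$P^\dagger:=\gamma^*(I-P^*)\gamma$, and
\begin{equation}\label{dagger}
 \omega(Px,y)=\omega(x,(I-P^\dagger)y).
\end{equation}

\subsection{Function spaces}
In the rest of this chapter we work on $\R$. We fix $T>0$ and compose all coefficients
with $\rho(t)=\max(0,T-|t-T|)$. They are unchanged on $[0,T]$ and take their initial
values outside $(0,2T)$. Let $\varpi$ be the larger of the moduli of continuity of
$J$ and $M$. Then $c_k:=2^{ks}\varpi(2^{-k})$ is square summable. By the axioms, every
bounded interval $I$ contains a point $r$ with
\begin{equation}\label{vmo}
 \frac1{|I|}\int_I\big(\|J_t-J_r\|+\|S_t-S_r\|_{\cL(H^1,H)}\big)\,dt\le\eta(|I|),
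\end{equation}
where $\eta(h)\to0$ as $h\to0$. If $0\in I$, we may take $r=0$.

Choose a Schwartz function $\phi$ whose Fourier transform is real and even, equals
$1$ on $[-1,1]$, and is supported in $[-2,2]$. Let $\phi_m(t)=2^m\phi(2^mt)$ and
\[
 \Phi_mf:=\phi_m*\Pi_mf,\qquad \Delta_0:=\Phi_0,\qquad
 \Delta_m:=\Phi_m-\Phi_{m-1}.
\]
Then $\Phi_m\Phi_n=\Phi_m$ for $m<n$. Let $\cL$ be the space of Lipschitz maps
$u:\R\to H$ which are bounded in $H^1$, with the norms
\[
 [u]_n:=\|u\|_\infty+2^{-n}(\|u'\|_\infty+\|Au\|_\infty),\qquad n\ge0.
\]
We define $\B^s$ as the space of sums $\sigma=\sum_{n\ge0}u_n$ with
$\sum4^{ns}[u_n]_n^2<\infty$. Its squared norm is the infimum of these sums. Thus
$\B^s$ is the real interpolation space $(L^\infty(\R,H),\cL)_{s,2}$. We define
$\B^{s-1}$ as the space of $H^{-1}$-valued tempered distributions $f$ with
\[
 |f|_N^2:=\sum_{m\ge N}4^{m(s-1)}\|\Phi_mf\|_\infty^2<\infty .
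\]
The norms $|\cdot|_N$, $N\ge0$, are equivalent. Both spaces are Banach spaces, and
$\B^s\subset\B^{1/2}$, $\B^{s-1}\subset\B^{-1/2}$.

\begin{lem}\label{spaces}
\begin{enumerate}
\item For $\sigma\in\B^s$ we have
$\sum4^{ns}[\Delta_n\sigma]_n^2\le C\|\sigma\|_{\B^s}^2$. Moreover, $\Phi_m\to I$
strongly in $\B^s$ and in $\B^{s-1}$.
\item For $\sigma\in\B^s$ we have $\|\sigma(t)\|_s\le C\|\sigma\|_{\B^s}$. The
difference $\|\sigma(t+h)-\sigma(t)\|$ is at most $C\|\sigma\|_{\B^s}|h|^s$, and it
is $o(|h|^s)$ as $h\to0$.
\item There are continuous inclusions $L^\infty(\R,H)\subset\B^{s-1}$,
$L^2(\R,H)\subset\B^{-1/2}$, and $W^{1,2}(\R,H)\cap L^2(\R,H^1)\subset\B^{1/2}$.
\item For $\chi\in C_c^\infty(\R)$, the pairing $(f,\chi\tau)=\int\la f,\chi\tau\ra$
extends continuously to $\B^{-1/2}\times\B^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $u\in\cL$ and $|h|\le2^{-m}$, then the sup norms of $(I-\Phi_m)u$, $(I-\Pi_m)u$, and
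$u(\cdot+h)-u$ are at most $C\min(1,2^{n-m})[u]_n$. The matrix
$2^{(m-n)s}\min(1,2^{n-m})$ is bounded on $\ell^2$. Furthermore,
$[\Delta_m\sigma]_m\le C\|\Delta_m\sigma\|_\infty$ since $\Delta_m=\Phi_{m+1}\Delta_m$.
This gives (2) and the part of (1) on $\B^s$. The function $\Phi_m(f-\Phi_nf)$ vanishes
for $m<n$ and is always bounded by $C\|\Phi_mf\|_\infty$, which completes (1).

The first inclusion in (3) is clear. The others follow from Plancherel's theorem and
Bernstein's inequality $\|\Delta_nf\|_\infty\le C2^{n/2}\|\Delta_nf\|_{L^2}$.
For (4), use $\Phi_{m-2}\Delta_m=0$ and the $L^1$-version of the first estimate above to get
\[
 |(\Delta_mf,\chi u)|\le C_\chi\min(1,2^{n-m})\|\Delta_mf\|_\infty[u]_n .
\]
Summation over $m$ and $n$ involves the same matrix, with $s=1/2$.
\end{proof}

The Dini condition enters only through the following observation. Set
\[
 \kappa_{mn}:=2^k\varpi(2^{-k}),\quad k=\max(m,n),\qquad
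 d_{mn}:=2^{m(s-1)}\kappa_{mn}2^{-ns}.
\]
Then $d_{mn}=c_m2^{-ns}$ for $n\le m$. For $n>m$ we have $d_{mn}\le2^{m(s-1)}c_n$,
because $s\ge1/2$. Hence $(d_{mn})$ is a Hilbert-Schmidt matrix, and
\begin{equation}\label{HS}
 \delta_N:=\Big(\sum_{m\ge0,\ n\ge N}d_{mn}^2\Big)^{1/2}\to0
 \qquad\text{as }N\to\infty.
\end{equation}

\begin{lem}\label{bounded}
For $u\in\cL$ and $m,n\ge0$,
\begin{align}
 \|\Phi_m(M'u)\|_\infty&\le C\kappa_{mn}[u]_n,\label{rough}\\
 \|\Phi_m\sD u\|_\infty&\le C(2^{\min(m,n)}+\kappa_{mn})[u]_n.\label{master}
\end{align}
The operator $\sD$ extends uniquely to a bounded operator $\B^s\to\B^{s-1}$.
\end{lem}

\begin{proof}
Let $k=\max(m,n)$, and let $\bar M_t$ be the mean of $M$ over $[t,t+2^{-k}]$. Then
$\|M-\bar M\|\le\varpi(2^{-k})$ and $\|\bar M'\|\le\kappa_{mn}$. Now \eqref{rough}
follows from
\[
 M'u=\bar M'u+((M-\bar M)u)'-(M-\bar M)u'
\]
and $\|\Phi_mv'\|_\infty\le C2^m\|v\|_\infty$. The same bound holds for $J'u$.

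For $m\ge n$, \eqref{master} follows from $\|Ju'+Su\|_\infty\le C2^n[u]_n$. For $m<n$,
write $Ju'=(Ju)'-J'u$ and use $\|\Pi_mS_t\|=\|S_t\Pi_m\|\le C2^m$.

For $u\in\cL$ we have $[u-\Phi_nu]_n=O(2^{-n})$. Hence
$\Phi_m\sD u=\sum_n\Phi_m\sD\Delta_nu$, by \eqref{master}. The matrices
$2^{m(s-1)}2^{\min(m,n)}2^{-ns}$ and $d_{mn}$ are bounded on $\ell^2$. By
Lemma~\ref{spaces}(1), $|\sD u|_0\le C\|u\|_{\B^s}$ and $\cL$ is dense in $\B^s$.
\end{proof}

By density, $\sD(\chi\sigma)=\chi\sD\sigma+\chi'J\sigma$ for $\chi\in C_c^\infty(\R)$.
Thus $\sD$ is local, and on $(0,T)$ it does not depend on $T$. For $u,w\in\cL$, where
$w$ has compact support,
\[
 (\sD u,w)=\int\la Su,w\ra-\la Mu,w'\ra-\la u',Mw\ra .
\]
For real $\chi$ this gives
$(\sD\sigma,\chi\tau)-(\chi\sigma,\sD\tau)=\int\chi'\la\sigma,J\tau\ra$, first on $\cL$
and then, by Lemma~\ref{spaces}(4), on $\B^{1/2}$. We obtain Green's formula
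\begin{equation}\label{green}
 -\la\sigma,J\tau\ra'=\la\sD\sigma,\tau\ra-\la\sigma,\sD\tau\ra
\end{equation}
for $\sigma,\tau\in\B^{1/2}$, on any open interval where $\sD\sigma$ and $\sD\tau$ are
locally square integrable.

Let $z\notin\R$ and $\sigma\in\B^{1/2}$, and suppose that $f=(\sD-z)\sigma$ is square
integrable on a line or half-line. Since $\sigma$ is bounded, \eqref{green} gives
$|\operatorname{Im}z|\,\|\sigma\|^2_{L^2(I)}\le C+\|f\|_{L^2(I)}\|\sigma\|_{L^2(I)}$,
uniformly over bounded subintervals $I$. So $\sigma$ is square integrable there too,
and \eqref{green} produces no boundary terms at infinity for such sections. In
particular, $\sD-z$ is injective on $\B^{1/2}$.

\subsection{Comparison with constant coefficients}
The main analytic step is the following theorem.

\begin{thm}\label{resolvent}
If $N$ is large and $z=\pm i2^N$, then $\sD-z:\B^s\to\B^{s-1}$ is an isomorphism.
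\end{thm}

\begin{proof}
It remains to prove surjectivity. We take $z=i2^N$; the other sign is treated in the
same way. Let $K\ge1$ be a parameter. Constants in this proof are independent of $K$ and
$N\ge2$. Given $f\in\B^{s-1}$, write $f=\sum_{n\ge N}g_n$ with $g_N=\Phi_Nf$ and
$g_n=\Delta_nf$ for $n>N$. The numbers $a_n=\|g_n\|_\infty$ satisfy
$\sum4^{n(s-1)}a_n^2\le C|f|_N^2$. Put $\mu_n=\max(2^N,2^n/K)$.

\emph{Step 1: Frozen equations.} We claim that, for any $r\in\R$, there is $u\in\cL$,
depending linearly on $f$, with
\begin{equation}\label{frozen}
 J_ru'+S_ru-i\mu_nu=g_n,\qquad [u]_n\le CK^{1/4}2^{-n}a_n .
\end{equation}
For $\xi\in\R$, the operator $p(\xi)=i\xi J_r+S_r=J_r(i\xi+A_r)$ is self-adjoint in $H$,
and $\|p(\xi)x\|\ge c(|\xi|\|x\|+\|A_rx\|)$. Hence $q(\xi)=(p(\xi)-i\mu_n)^{-1}$ satisfies
\[
 \|q(\xi)\|\le C(|\xi|+\mu_n)^{-1},\qquad \|Aq(\xi)\|+\|Aq(\xi)^*\|\le C,\qquad
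 q'=-iqJ_rq .
\]
Let $\psi(\xi)$ be the symbol of $\Phi_{n+1}-\Phi_{n-2}$ if $n>N$, and that of
$\Phi_{N+1}$ if $n=N$. This operator fixes $g_n$. For $n>N$ and $|\xi|\le2^{n-2}$ we have
$\Pi_{n-2}\psi(\xi)=0$. Therefore $\Psi=q\psi$, which is supported in $|\xi|\le2^{n+2}$,
satisfies
\[
 \|\Psi(\xi)\|\le C2^{-n},\qquad\|\Psi'(\xi)\|\le C2^{-n}(|\xi|+\mu_n)^{-1}.
\]
Let $k$ be the inverse Fourier transform of $\Psi$. Then $u=k*g_n$ solves the equation.
For a unit vector $y\in H$, apply Carlson's inequality
$\|v\|_{L^1}^2\le C\|v\|_{L^2}\|tv\|_{L^2}$ to $v(t)=k(t)^*y$. By Plancherel's theorem,
\[
 \|k^*y\|_{L^1}^2\le C\,2^{-n/2}\cdot2^{-n}\mu_n^{-1/2}\le CK^{1/2}4^{-n}.
\]
Thus $\|u\|_\infty\le CK^{1/4}2^{-n}a_n$. Bernstein's inequality bounds $u'$, and the
equation then bounds $Au$. This proves \eqref{frozen}.

\emph{Step 2: The parametrix.} Let $(\chi_j)_{j\in\mathbb Z}$ be the partition of unity
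by tent functions on the grid of mesh $K2^{-n}$. Choose $r_j$ as in \eqref{vmo} for the
support of $\chi_j$. Let $u_{nj}$ solve \eqref{frozen} with $r=r_j$, and set
\[
 u_n:=\sum_j\chi_ju_{nj},\qquad Ef:=\sum_{n\ge N}u_n .
\]
Then $[u_n]_n\le CK^{1/4}2^{-n}a_n$, so $E:\B^{s-1}\to\B^s$ is bounded. We estimate
$e_n:=(\sD-z)u_n-g_n$ in two ways. Let $m\ge N$. By \eqref{master}, and since
$|z|\le2^{\min(m,n)}$ and $\Phi_mg_n=0$ for $m\le n-2$,
\begin{equation}\label{e1}
 \|\Phi_me_n\|_\infty\le CK^{1/4}\big(\min(1,2^{m-n})+2^{-n}\kappa_{mn}\big)a_n .
\end{equation}
On the other hand,
\begin{multline*}
 e_n=M'u_n+\Big(i(\mu_n-2^N)u_n+\sum_j\chi_j'Ju_{nj}\Big)\\
 +\sum_j\chi_j\big((J-J_{r_j})u_{nj}'+(S-S_{r_j})u_{nj}\big).
\end{multline*}
The second term is bounded by $CK^{-3/4}a_n$. By \eqref{vmo}, the norm of the third has
mean at most $CK^{1/4}\eta_Na_n$ on each interval of the grid, where
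$\eta_N=\sup_{n\ge N}\eta(2K2^{-n})$. The suprema of $|\phi_m(t-\cdot)|$ on these intervals
add up to at most $C(2^m+2^n/K)$. Hence
\begin{equation}\label{e2}
 \|\Phi_me_n\|_\infty\le
 C\big(K^{-3/4}+K^{1/4}(1+K2^{m-n})\eta_N+K^{1/4}2^{-n}\kappa_{mn}\big)a_n .
\end{equation}

\emph{Step 3: Summation.} Put
\[
 b_N(l):=\min\big\{K^{1/4}\min(1,2^l),\ K^{-3/4}+K^{1/4}(1+K2^l)\eta_N\big\}.
\]
By \eqref{e1}, \eqref{e2}, and the convolution inequality $\ell^1*\ell^2\subset\ell^2$,
\[
 |(\sD-z)Ef-f|_N\le
 C\Big(\sum_{l\in\mathbb Z}2^{l(s-1)}b_N(l)+K^{1/4}\delta_N\Big)|f|_N .
\]
Fix $K$ and let $N\to\infty$. By \eqref{HS} and dominated convergence, the bracket tends to
\[
 \sum_l2^{l(s-1)}\min(K^{1/4}2^l,K^{-3/4})\le CK^{1/4-s}\le CK^{-1/4}.
\]
Choose first $K$ and then $N$ large. Then $(\sD-z)E$ is invertible.
\end{proof}

We fix $z=i2^N$ so that the theorem applies, for both signs, to $s$ and to $1/2$. The
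inverses $R_z$ and $R_{\bar z}$ do not depend on which exponent is used. By
Lemma~\ref{spaces}(3) and the remarks after \eqref{green}, they preserve $L^2(\R,H)$. Hence
the restriction $\hat D$ of $\sD$ to
\[
 \dom\hat D:=\{\sigma\in\B^{1/2}\cap L^2(\R,H):\sD\sigma\in L^2(\R,H)\}
\]
is self-adjoint in $L^2(\R,H)$. Its graph norm dominates the norm of $\B^{1/2}$.

Let $\sD^0=\gamma_0(\partial_t+A_0)$ and $\cE x(t)=e^{-|t|(|A|+Q_0)}x$, where $Q_0$ is
the projection onto $\ker A$.

\begin{lem}\label{compact}
The map $\cE:H^s\to\B^s$ is bounded, and $(\sD-\sD^0)\cE:H^s\to\B^{s-1}$ is compact.
\end{lem}

\begin{proof}
Write $x=\sum x_n$, where $x_0=\Pi_0x$ and $x_n=(\Pi_n-\Pi_{n-1})x$, and let $u_n=\cE x_n$.
Then $[u_n]_n\le C\|x_n\|$, which proves the first claim. We have
\[
 (\sD-\sD^0)u_n=M'u_n+v_n,\qquad v_n=(J-J_0)u_n'+(S-S_0)u_n .
\]
For $n\ge1$, $\|u_n'(t)\|+\|u_n(t)\|_1\le C2^ne^{-2^{n-1}|t|}\|x_n\|$. Hence
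$\|v_n\|_\infty\le C2^n\|x_n\|$. By \eqref{vmo} with $r=0$, also
$\|v_n\|_{L^1}\le\eps_L\|x_n\|$ for $n>L$, where $\eps_L\to0$ as $L\to\infty$. Therefore
\[
 \|\Phi_mv_n\|_\infty\le C2^n\min(1,2^{m-n}\eps_L)\|x_n\|,\qquad n>L.
\]
Together with \eqref{rough}, this bounds the norm of $(\sD-\sD^0)\cE(I-\Pi_L)$ by
\[
 C\delta_L+C\sum_l2^{l(s-1)}\min(1,2^l\eps_L)\le C(\delta_L+\eps_L^{1-s}).
\]
This tends to $0$, and $\Pi_L$ has finite rank.
\end{proof}

\begin{cor}\label{onto}
Evaluation at $0$ maps $\dom\hat D$ onto $H^{1/2}$.
\end{cor}

\begin{proof}
For $x\in H^{1/2}$ we have $(\sD^0-z)\cE x\in L^2$. So
\[
 R_z(\sD^0-z)\cE x=\cE x-R_z(\sD-\sD^0)\cE x
\]
belongs to $\dom\hat D$. Its value at $0$ is a compact perturbation of $x$. Hence the image
of the evaluation is closed, of finite codimension. If $u\in\cL$ has compact support, then
$f_m=\Phi_m(\sD-z)u\in L^2$ and $R_zf_m\to u$ in $\B^{1/2}$. So the image is also dense.
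\end{proof}

For $\zeta\in\{z,\bar z\}$, let
\[
 \cC_\zeta^\pm:=\{\sigma(0):\sigma\in\B^{1/2},\ (\sD-\zeta)\sigma=0
 \text{ on }\pm t>0\}.
\]

\begin{prop}\label{local}
We have $H^{1/2}=\cC_\zeta^+\oplus\cC_\zeta^-$. The projection $P_\zeta$ onto $\cC_\zeta^+$
along $\cC_\zeta^-$ is $s$-admissible, and $P_z^\dagger=P_{\bar z}$.
\end{prop}

\begin{proof}
If $x=\sigma(0)\in\cC_\zeta^\pm$, then \eqref{green} gives
$\omega(x,x)=\pm2\zeta\int_{\pm t>0}\|\sigma\|^2$. Hence $x$ determines $\sigma$ on the
half-line, and $\cC_\zeta^+\cap\cC_\zeta^-=0$. For $x\in H^{1/2}$ put
\[
 kx:=(\sD-\sD^0)\cE Q_\ge x+1_{t>0}(\sD^0-\zeta)\cE Q_\ge x+1_{t<0}\,\zeta\cE Q_<x .
\]
Note that $\sD^0\cE Q_>x=0$ on $t>0$ and $\sD^0\cE Q_<x=0$ on $t<0$. The last two terms of
$kx$ are thus bounded in $L^\infty$ by $C\|x\|$. By Lemma~\ref{compact},
$k:H^s\to\B^{s-1}$ is compact, and likewise with $1/2$ in place of $s$.

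The section $w=\cE Q_<x+R_\zeta kx$ satisfies $(\sD-\zeta)w=0$ on $t<0$, and
$(\sD-\zeta)(\cE x-w)=0$ on $t>0$. So the decomposition holds, and
\[
 P_\zeta x=x-w(0)=Q_\ge x-(R_\zeta kx)(0).
\]
Thus $P_\zeta-Q_>$ is compact in $H^s$ and in $H^{1/2}$. By \eqref{green},
$\omega(\cC_z^+,\cC_{\bar z}^+)=\omega(\cC_z^-,\cC_{\bar z}^-)=0$. Therefore
$\omega(P_zx,y)=\omega(x,(I-P_{\bar z})y)$. So $P_\zeta$ has the formal adjoint
$\gamma^*(I-P_{\bar\zeta})\gamma$, and the remaining claims follow.
\end{proof}

\section{Boundary value problems}\label{ch2}

\subsection{The domain of the maximal extension}
We return to $\R_+$. Let $\cD_{\max}$ consist of the $\sigma\in L^2(\mathcal H)$ which lie
locally in $\B^{1/2}$ on $(0,\infty)$ and satisfy $D\sigma\in L^2(\mathcal H)$ there. Let
$D_{\max}$ be $D$ on this domain, with graph norm $\|\cdot\|_D$. Let $D_{0,c}$ be its
restriction to the space $\cD_{0,c}$ of sections with compact support in $(0,\infty)$. The
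closure of $D_{0,c}$ is $D_{\min}$, with domain $\cD_{\min}$.

A \emph{cutoff} is a real function $\chi\in C_c^\infty(\R)$ which equals $1$ near $0$. We call
$\sigma\in\cD_{\max}$ \emph{regular} if each $\chi\sigma$ is the restriction of an element of
$\B^{1/2}$, and we use the quotient norm for such restrictions. Let $\cD_c$ be the space of
regular sections with bounded support. For a $1/2$-admissible projection $P$, set
\[
 \check H_P:=PH^{-1/2}\oplus(I-P)H^{1/2}.
\]
This space contains $H^{1/2}$ densely. By \eqref{dagger}, $\omega$ extends to a perfect
pairing of $\check H_P$ with $\check H_{P^\dagger}$, and it equals $\la x,\gamma y\ra$ when
$x,y\in H$. From now on, unless stated otherwise, $P=P_z$, formed with $T=1$, and
$\check H_d:=\check H_P$.

\begin{prop}[Regularity]\label{reg}
\begin{enumerate}
\item $D_{0,c}$ is densely defined, and $D_{0,c}^*=D_{\max}$.
\item $\cD_c$ is dense in $\cD_{\max}$. Evaluation at $0$ extends to a continuous
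surjection $\cR:\cD_{\max}\to\check H_d=\check H_{P^\dagger}$,
$\sigma\mapsto\sigma(0)$, with kernel $\cD_{\min}$. For $\sigma,\tau\in\cD_{\max}$,
\begin{equation}\label{green2}
 (D\sigma,\tau)_{L^2(\mathcal H)}-(\sigma,D\tau)_{L^2(\mathcal H)}
 =\omega(\sigma(0),\tau(0)).
\end{equation}
\item A section $\sigma\in\cD_{\max}$ is regular if and only if $\sigma(0)\in H^{1/2}$. In
that case, $\|\chi\sigma\|_{\B^{1/2}}\le C_\chi(\|\sigma(0)\|_{1/2}+\|\chi\sigma\|_D)$ for
every cutoff $\chi$.
\item If $\sigma\in\cD_{\max}$ is supported in $[0,1)$ and $\zeta\in\{z,\bar z\}$, then
\[
 (I-P_\zeta)\sigma(0)=\big(R_\zeta1_{t>0}(\sD-\zeta)\sigma\big)(0).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\chi\in C_c^\infty(0,\infty)$ be real, and form $\hat D$ with $T$ beyond the support of
$\chi$. Then $\chi\dom\hat D\subset\cD_{0,c}$, so $\cD_{0,c}$ is dense. If
$\sigma\in\dom D_{0,c}^*$, the Leibniz rule gives $\chi\sigma\in\dom\hat D^*=\dom\hat D$.
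Together with \eqref{green}, this proves (1).

For $\sigma\in\cD_{\max}$ and $\tau\in\cD_c$, the left side of \eqref{green2} equals
$\lim_{t\to0}\la\sigma(t),J_t\tau(t)\ra$. Suppose $\tau(0)=0$. Then
$\|\tau(t)\|=o(t^{1/2})$, by Lemma~\ref{spaces}(2). For a cutoff $\chi$ it follows that
$(1-\chi(t/\eps))\tau\to\tau$ in graph norm as $\eps\to0$. So $\tau\in\cD_{\min}$, and the
limit vanishes. By Corollary~\ref{onto} and the open mapping theorem, \eqref{green2} with
$\tau\in\cD_c$ therefore defines a continuous map $\cR:\cD_{\max}\to H^{-1/2}$. We have
$\cR\sigma=\lim_{t\to0}\sigma(t)$ whenever this limit exists in $H$.

Regular sections have $\sigma(0)\in H^{1/2}$. Conversely, let $\sigma(0)\in H^{1/2}$, and let
$\chi$ be a cutoff supported in $t<T$. Choose $\tau\in\dom\hat D$ with $\tau(0)=\sigma(0)$ and
graph norm at most $C\|\sigma(0)\|_{1/2}$. Extend $\chi(\sigma-\tau)$ by zero to $t<0$. By the
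definition of $\cR$, the extension lies in $\dom\hat D^*=\dom\hat D$. This proves (3). Since
$\chi(t/n)\sigma\to\sigma$ in graph norm, we also get $\ker\cR=\cD_{\min}$.

For $y\in H^{1/2}$, let $\mathcal K_\zeta y$ be the solution of $(\sD-\zeta)v=0$ on $t>0$ with
initial value $P_\zeta y$. In (4), put $g=1_{t>0}(\sD-\zeta)\sigma$ and $\tau=R_\zeta g$.
Green's formula gives
\[
 \omega(\sigma(0),P_{\bar\zeta}y)=(g,\mathcal K_{\bar\zeta}y)
 =\omega(\tau(0),P_{\bar\zeta}y).
\]
Hence $(I-P_\zeta)(\sigma(0)-\tau(0))=0$. As $\tau(0)\in\cC_\zeta^-$, this is (4). In
particular, $\cR$ maps continuously into $\check H_{P_\zeta}$.

For any $g\in L^2(\R_+,H)$, Green's formula also gives
$(\mathcal K_\zeta y,g)=-\omega(P_\zeta y,(R_{\bar\zeta}g)(0))$. Therefore
$\|\mathcal K_\zeta y\|_{L^2}\le C\|y\|_{-1/2}$. For a cutoff $\chi$ supported in $t<1$, the map
$\chi\mathcal K_\zeta$ thus extends continuously to $H^{-1/2}\to\cD_{\max}$, with
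$\cR\chi\mathcal K_\zeta=P_\zeta$. Since $H^{1/2}\subset\im\cR$, we conclude that
$\im\cR=\check H_{P_\zeta}$ for both values of $\zeta$.

Finally, let $\sigma\in\cD_{\max}$. Then $\chi\mathcal K_z\sigma(0)$ is a limit of elements of
$\cD_c$, and $\sigma-\chi\mathcal K_z\sigma(0)$ is regular, by (3). So $\cD_c$ is dense, and
\eqref{green2} holds in general by continuity.
\end{proof}

\begin{rem}
For Lipschitz systems, $\cD_{\max}$ is the maximal domain of \cite{BBC}. Indeed, our sections
are weak solutions in the sense used there. Conversely, the sections considered there lie
locally in $W^{1,2}(H)\cap L^2(H^1)\subset\B^{1/2}$ on $(0,\infty)$, by
\cite[Section 2.2]{BBC}. The boundary values agree, by \eqref{green2}.
\end{rem}

\subsection{Boundary conditions and Fredholm properties}\label{fred}
A \emph{boundary condition} is a closed subspace $B\subset\check H_d$. Let $D_{B,\max}$ be the
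restriction of $D_{\max}$ to $\cR^{-1}(B)$. By Proposition~\ref{reg}, these are all the closed
operators between $D_{\min}$ and $D_{\max}$. Moreover $D_{B,\max}^*=D_{B^a,\max}$, where $B^a$
is the $\omega$-annihilator of $B$ in $\check H_d$. As in \cite{BBC}, $B$ is called
\emph{elliptic} if $B$ and $B^a$ are contained in $H^{1/2}$.

To compare different systems, let $B$ be a closed subspace of $H^{1/2}$. Let $B^\omega$ be its
$\omega$-annihilator in $H^{-1/2}$, and put $B'=B^\omega\cap H^{1/2}$. For any $1/2$-admissible
projection $P$, call $B$ \emph{$P$-elliptic} if $B$ is closed in $\check H_P$ and
$B^\omega\cap\check H_{P^\dagger}=B'$. For $P=P_z$ this is ellipticity for $d$. For $P=Q_>$ it
is ellipticity for the constant system. In both cases the adjoint condition is $B'$. The next
lemma therefore completes the proof of Theorem~\ref{A}.

\begin{lem}\label{ell}
$P$-ellipticity does not depend on the $1/2$-admissible projection $P$. For each such $P$, the
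space $(I-P)H^{1/2}$ is elliptic with adjoint $(I-P^\dagger)H^{1/2}$.
\end{lem}

\begin{proof}
A closed subspace $Y\subset H^{1/2}$ is closed in $\check H_P$ if and only if
$\|y\|_{1/2}\le C(\|(I-P)y\|_{1/2}+\|y\|_{-1/2})$ on $Y$. Since $H^{1/2}\to H^{-1/2}$ is
compact, this says that $(Y,PH^{1/2})$ is a left-Fredholm pair. Consider the restrictions
\[
 T_0:B^\omega\to(I-P^\dagger)H^{-1/2},\qquad T_1:B'\to(I-P^\dagger)H^{1/2}
\]
of $I-P^\dagger$. By duality (Appendix~\ref{pairs}), $B$ is closed in $\check H_P$ if and only if
$T_0$ has closed image of finite codimension. The second condition in the definition says that
$T_0y\in H^{1/2}$ implies $y\in B'$. If it holds, then $\ker T_0$ is closed in both $H^{1/2}$ and
$H^{-1/2}$, so it has finite dimension.

By Lemma~\ref{scale}, $B$ is thus $P$-elliptic if and only if $T_0$ and $T_1$ are Fredholm with
equal index. Equivalently, $(B^\omega,P^\dagger H^{-1/2})$ and $(B',P^\dagger H^{1/2})$ are
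Fredholm pairs with equal index. By \eqref{stab} and Lemma~\ref{relind}, a change of $P$
preserves the Fredholm property and adds the same number to both indices. Finally,
$(I-P)H^{1/2}$ is $P$-elliptic with the stated adjoint, by \eqref{dagger}.
\end{proof}

We say that $d$ is \emph{non-parabolic at infinity} if there is $T_0\ge0$ such that, for every $T$,
\begin{equation}\label{nonpar}
 \|\sigma\|_{L^2([0,T])}\le C_T\|D\sigma\|_{L^2(\mathcal H)}
 \quad\text{for all $\sigma\in\cD_{0,c}$ supported in $(T_0,\infty)$.}
\end{equation}
Non-parabolicity in the sense of \cite[Section 2.3]{BBC} is the case $T_0=0$. Assume
\eqref{nonpar}, and let $W$ be the completion of $\cD_{\max}$ with respect to
\[
 \|\sigma\|_W^2:=\|\sigma\|^2_{L^2([0,T_0+1])}+\|D\sigma\|^2_{L^2(\mathcal H)}.
\]
Cutting off between $T_0$ and $T_0+1$, we see that $\|\cdot\|_W$ dominates the $L^2$-norm on every
bounded interval. Hence $W\subset L^2_\loc$, and multiplication by a cutoff maps $W$ continuously
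into $\cD_{\max}$. The operator $D_{\max}$ extends to $D_\ext:W\to L^2(\mathcal H)$, and $\cR$
extends to $W\to\check H_d$.

Let $D_{B,\ext}$ be the restriction of $D_\ext$ to $W_B=\{\sigma\in W:\sigma(0)\in B\}$. Splitting
$\sigma=\chi\sigma+(1-\chi)\sigma$ shows that $W_B\cap\cD_{\max}$ is dense in $W_B$. In particular,
if $T_0=0$, then \eqref{nonpar} extends to $W_0$, and $\nu(d)=0$. The \emph{Calder\'on spaces} are
\[
 \check\cC_\ext:=\cR(\ker D_\ext),\qquad\check\cC_{\max}:=\cR(\ker D_{\max}).
\]

\begin{prop}\label{fredholm}
Let $d$ be non-parabolic at infinity. Then $\check\cC_\ext$ and $\check\cC_{\max}$ are
annihilators of each other in $\check H_d$. If $B$ is elliptic, then $D_{B,\ext}$ is a Fredholm
operator, $(B,\check\cC_\ext)$ is a Fredholm pair in $\check H_d$, and
\[
 \ind D_{B,\ext}=\ind(B,\check\cC_\ext)+\nu(d).
\]
\end{prop}

\begin{proof}
Let $B$ be elliptic or $B=0$. On $B$, the norms of $\check H_d$ and $H^{1/2}$ are equivalent. By
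Proposition~\ref{reg}(3), Lemma~\ref{spaces}(2), and the Arzel\`a-Ascoli theorem, the restriction
$W_B\to L^2([0,T_0+1],H)$ is compact. So $D_{B,\ext}$ has finite-dimensional kernel and closed
image. By density,
\[
 (\im D_{B,\ext})^\perp=\ker D_{B^a,\max}\subset\ker D_{B^a,\ext}.
\]
Hence $D_{B,\ext}$ is Fredholm if $B$ is elliptic. It follows that $D_\ext$ has closed image too.

For $\sigma\in\cD_{\max}$, we have $\sigma(0)\in B+\check\cC_\ext$ if and only if
$D\sigma\in\im D_{B,\ext}$, that is, if and only if $D\sigma\perp\ker D_{B^a,\max}$. By
\eqref{green2},
\begin{equation}\label{sum}
 B+\check\cC_\ext=(B^a\cap\check\cC_{\max})^a .
\end{equation}
For $B=0$ this gives $\check\cC_\ext=\check\cC_{\max}^a$, and so
$\check\cC_{\max}\subset\check\cC_\ext^a$. Conversely, let $y\in\check\cC_\ext^a$. The functional
$D_\ext\sigma\mapsto\omega(\sigma(0),y)$ is well defined on the closed space $\im D_\ext$, and it
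is bounded. Represent it by $v\in L^2(\mathcal H)$. By Proposition~\ref{reg}, $v\in\ker D_{\max}$
and $v(0)=y$. This proves the first claim.

For elliptic $B$, \eqref{sum} shows that $(B,\check\cC_\ext)$ is a Fredholm pair of index
$\dim(B\cap\check\cC_\ext)-\dim(B^a\cap\check\cC_{\max})$. These intersections are the images under
$\cR$ of $\ker D_{B,\ext}$ and $\ker D_{B^a,\max}$. The kernels of these two maps are the spaces
in the definition of $\nu(d)$.
\end{proof}

\section{Calder\'on projections and index formulas}\label{ch3}

\subsection{The Calder\'on projections}
Write $\cC^r_\ext=\check\cC_\ext\cap H^r$ and $\cC^r_{\max}=\check\cC_{\max}\cap H^r$.

\begin{thm}\label{decomp}
Let $d$ be of class $s$ and non-parabolic at infinity, and let $r\in\{0,s\}$. Then $\cC^r_\ext$
and $\cC^r_{\max}$ are closed in $H^r$, and $Q_\le$ maps them compactly into $H^r$. Moreover
\[
 H^r=\cC^r_\ext\oplus\gamma\,\cC^r_{\max},
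\]
and the summands are orthogonal in $H$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{fredholm} to $B=(I-P)H^{1/2}$. By duality, $(B,\check\cC_\ext)$ and
$(B^a,\check\cC_{\max})$ are Fredholm pairs with opposite indices. In other words,
\begin{equation}\label{two}
 P:\check\cC_\ext\to PH^{-1/2}\quad\text{and}\quad
 P^\dagger:\check\cC_{\max}\to P^\dagger H^{-1/2}
\end{equation}
are Fredholm operators with opposite indices. In particular, the norms of $\check H_d$ and
$H^{-1/2}$ are equivalent on $\check\cC_\ext$. So $\cC^r_\ext$ and its subspace $\cC^r_{\max}$
are closed in $H^r$. For $\zeta\in\{z,\bar z\}$ we also obtain
\begin{equation}\label{gain1}
 \|(I-P_\zeta)y\|_{1/2}\le C\|y\|_{-1/2},\qquad y\in\check\cC_\ext .
\end{equation}

Now let $y\in\cC^{1/2}_\ext$. By the open mapping theorem, $y=\sigma(0)$ for some
$\sigma\in\ker D_\ext$ with $\|\sigma\|_W\le C\|y\|_{1/2}$. Let $\chi$ be a cutoff supported in
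$t<1$. By Proposition~\ref{reg}(3), the section $(\sD-\zeta)(\chi\sigma)=(\chi'J-\zeta\chi)\sigma$
is bounded by $C\|y\|_{1/2}$. Since $L^\infty\subset\B^{s-1}$, Proposition~\ref{reg}(4) and
Theorem~\ref{resolvent} give
\begin{equation}\label{gain2}
 \|(I-P_\zeta)y\|_s\le C\|y\|_{1/2},\qquad y\in\cC^{1/2}_\ext .
\end{equation}
By \eqref{gain1} and \eqref{gain2}, $I-P_\zeta:\cC^r_\ext\to H^r$ is compact. They also show that
$y\in\check\cC_\ext$ lies in $H^r$ as soon as $P_\zeta y$ does. By Lemma~\ref{scale}, the maps
\eqref{two} therefore restrict to Fredholm operators $\cC^r_\ext\to PH^r$ and
$\cC^r_{\max}\to P^\dagger H^r$, still with opposite indices.

Consider
\[
 \Sigma:\cC^r_\ext\oplus\cC^r_{\max}\to H^r,\qquad\Sigma(u,v)=u+\gamma v .
\]
It differs by a compact operator from $(u,v)\mapsto Pu+\gamma P^\dagger v$. We have
$\gamma P^\dagger H^r=(I-P^*)H^r$. So $\Sigma$ is Fredholm, and its index is that of the pair
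$(\ker P^*,\im P)$ in $H^r$. By Lemma~\ref{relind}, this index may be computed in $H$, where the two
spaces are orthogonal complements. Thus $\ind\Sigma=0$. Finally, $\la u,\gamma v\ra=\omega(u,v)=0$
by Proposition~\ref{fredholm}. So $\Sigma$ is injective, and hence bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Bthm}]
The case $r=0$ of Theorem~\ref{decomp} gives the closedness and the formula for $C_{\max}$. By the
case $r=s$, each $x\in H^s$ can be written as $x=u+\gamma v$, where $u=C_\ext x\in\cC^s_\ext$ and
$v\in\cC^s_{\max}$ depend continuously on $x$. Then
\[
 (C_\ext-Q_>)x=Q_\le u-\gamma Q_<v .
\]
So $C_\ext-Q_>$ is compact in $H^s$. Being self-adjoint, $C_\ext$ is $s$-admissible, and so is
$C_{\max}=C_\ext^\dagger$.
\end{proof}

\subsection{Some index formulas}
We use three facts about constant coefficients from \cite[Sections 1.4, 1.5, 3.2]{BBC}.
\begin{enumerate}
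\item[(a)] If $B$ is elliptic, then $(B,H^{1/2}_>)$ and $(\bar B,H_>)$ are Fredholm pairs in
$H^{1/2}$ and $H$, respectively, with the same index.
\item[(b)] Let $A^+$ be the part of $A$ mapping $\ker(i\gamma-1)$ to $\ker(i\gamma+1)$. An
elliptic $B$ with $B=B^a$ exists if and only if $\ind A^+=0$.
\item[(c)] The boundary conditions in Corollary~\ref{split} are elliptic, and its second formula
holds for constant coefficients.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{Cthm}]
Apply Lemma~\ref{scale} to the addition map $B\oplus\check\cC_\ext\to\check H_d$. It shows that
$\ind(B,\check\cC_\ext)$ is the index of the pair $(B,\cC_\ext^{1/2})$ in $H^{1/2}$, where
$\cC_\ext^{1/2}=C_\ext H^{1/2}$. By Theorem~\ref{Bthm}, we may use \eqref{stab} for $C_\ext$ and
$Q_>$, both in $H^{1/2}$ and in $H$. With (a) and Lemma~\ref{relind} we get
\[
 \ind(B,\check\cC_\ext)=\ind(\bar B,H_>)+\ind(H_\le,\cC_\ext)=\ind(\bar B,\cC_\ext).
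\]
Both formulas now follow from Proposition~\ref{fredholm}, applied to $B$ and to $B_{APS}$.
\end{proof}

\begin{cor}[Cobordism theorem]\label{cob}
If $d$ is of class $1/2$ and of Fredholm type, then $\ind A^+=0$.
\end{cor}

\begin{proof}
Here $C_\ext=C_{\max}=C_\ext^\dagger$. By Lemma~\ref{ell}, $(I-C_\ext)H^{1/2}$ is elliptic and equal
to its adjoint. Now use (b).
\end{proof}

\begin{cor}[Bojarski and splitting formulas]\label{split}
Let $d_1$ and $d_2$ be of class $1/2$ and non-parabolic at infinity, with initial data
$(H,A,\gamma)$ and $(H,-A,-\gamma)$. On $d_1\oplus d_2$, consider the transmission condition
$B=\{(x,x):x\in H^{1/2}\}$. Let $B_1$ be elliptic for $d_1$, and let $B_2=B_1^\perp\cap H^{1/2}$. Then
\begin{align*}
 \ind D_{B,\ext}&=\ind(\cC_{1,\ext},\cC_{2,\ext})+\nu(d_1)+\nu(d_2),\\
 \ind D_{B,\ext}&=\ind D_{1,B_1,\ext}+\ind D_{2,B_2,\ext}.
\end{align*}
\end{cor}

\begin{proof}
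The pair $(\bar B,\cC_{1,\ext}\oplus\cC_{2,\ext})$ has the same nullity and deficiency as
$(\cC_{1,\ext},\cC_{2,\ext})$. This gives the first formula. By the second formula of
Theorem~\ref{Cthm}, $\ind D_{B,\ext}-\ind D_{B_1\oplus B_2,\ext}$ depends only on the data at $t=0$.
So it vanishes, by (c).
\end{proof}

\section{Some examples}\label{ch4}

We now prove Theorem~\ref{Dthm}. In each example we specify $G_t$ and $A_t$ on a Hilbert space $H'$.
The system itself lives on $H'\oplus H'$, with coefficients $G_t\oplus G_t$, $A_t\oplus(-A_t)$,
$\gamma(x,y)=(-y,x)$, and $U=0$. The equation $D\sigma=0$ decouples, and on the first summand it reads
\begin{equation}\label{ode}
 \sigma'+\tfrac12G^{-1}G'\sigma+A_t\sigma=0 .
\end{equation}
We will always have $|A|\ge1$, as well as $G_t=I$ and $A_t=A$ for $t\ge1$. Then
$\|\sigma\|\le\|D\sigma\|$ in $L^2$ for $\sigma$ supported in $(1,\infty)$. So the examples of class
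$1/2$ are of Fredholm type. Let $I_k=[2^{-k},2^{1-k}]$, $k\ge1$.

In the first two examples, $A_t=G_t^{-1}A$. On suitable planes spanned by eigenvectors of $A$ we take
\begin{equation}\label{frame}
 G=F^*F,\qquad F=\begin{pmatrix}e^x&y\\0&1\end{pmatrix},
\end{equation}
with real Lipschitz functions $x$ and $y$. For $\tau=F\sigma$, equation \eqref{ode} becomes
\begin{equation}\label{ode2}
 \tau'=\frac{x'y-y'}2\begin{pmatrix}0&-1\\1&0\end{pmatrix}\tau-(F^*)^{-1}AF^{-1}\tau ,
\end{equation}
where the first coefficient is the skew part of $F'F^{-1}$.

\begin{proof}[Proof of Theorem~\ref{Dthm}(1)]
Let $H'=\bigoplus_{k\ge1}\C^2$, with $A=\diag(k,-k)$ on the $k$-th block. On this block, take $x,y$
from Lemma~\ref{area} for the interval $I_k$. Define $G$ by \eqref{frame} with $\lambda y$ in place of
$y$, where $\lambda\in[0,1]$ is still to be chosen.

Consider the real solution $\tau$ of \eqref{ode2} which equals $(e^{-kt},0)$ to the right of $I_k$.
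Its polar angle satisfies
\[
 \theta'=\tfrac\lambda2(x'y-y')+O(k),
\]
with an absolute constant, since $|x|,|y|\le1$. The value of $\theta$ at the left end of $I_k$ depends
continuously on $\lambda$. It is $0$ for $\lambda=0$, because $F$ is then diagonal. For $\lambda=1$ it
is less than $-\pi/2$, provided $\int y\,dx$ has been chosen large enough. Fix $\lambda$ so that it
equals $-\pi/2$.

To the left of $I_k$, $\sigma=\tau$ is then a non-zero multiple of $(0,e^{kt})$. Thus $\sigma(0)$ is an
eigenvector with eigenvalue $-k$. On all blocks, $G$ and $G^{-1}$ have modulus $O(\varpi)$ with a common
constant. So the direct sum has the required properties.
\end{proof}

For the other two examples, let $\varphi$ be the tent function of height $1$ on $[1,2]$, and let
$\varphi_k(t)=\varphi(2^kt)$. After rescaling $I_k$ to $[1,2]$, we will meet equations
\[
 \tau'=\big(\diag(-a,1)+\eps b(t)+O(\eps^2)\big)\tau,\qquad\tau(2)=(1,0),
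\]
with $0\le a\le1$ and uniform bounds. Duhamel's formula gives $\tau_1(1)=e^a+O(\eps)$ and
\begin{equation}\label{duhamel}
 \tau_2(1)=-\eps\,e^{1+2a}\int_1^2e^{-(1+a)t}b_{21}(t)\,dt+O(\eps^2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Dthm}(2)]
Let $H'$ have an orthonormal basis $e_0,e_1,\dots$ with $Ae_0=e_0$ and $Ae_k=-2^ke_k$ for $k\ge1$. For a
small $\eps_0>0$, put $\eps_k=\eps_0\min(\varpi(2^{-k}),2^{-ks})$. Then $\sum\eps_k<\infty$ and
$\sum4^{ks}\eps_k^2=\infty$. On $I_k$, define $G$ by \eqref{frame} in the plane of $e_0$ and $e_k$, with
$x=0$ and $y=\eps_k\varphi_k$. On the orthogonal complement let $G=I$. By concavity, $G$ has modulus
$O(\min(\varpi(h),h^s))$. Since $s>1/2$, the system is of class $1/2$.

The rescaled equation \eqref{ode2} has $a=2^{-k}\le1/2$ and $b_{21}=a\varphi-\frac12\varphi'$.
Integration by parts turns \eqref{duhamel} into
\[
 \tau_2(1)=\eps_k\,\frac{1-a}2\,e^{1+2a}\int_1^2e^{-(1+a)t}\varphi(t)\,dt+O(\eps_k^2).
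\]
This lies between $c\eps_k$ and $C\eps_k$.

Any square integrable solution of \eqref{ode} is a multiple of $e^{-t}e_0$ for $t\ge1$. Solving backwards
through $I_1,I_2,\dots$ shows that it is a multiple of one solution $\sigma$. Across $I_k$, the
$e_0$-component of $\sigma$ is multiplied by $e^{2^{-k}}+O(\eps_k)$. So it has a non-zero limit as $t\to0$.
The $e_k$-component vanishes to the right of $I_k$, and it is a multiple of $e^{2^kt}$ to the left. Hence
$\sigma(t)$ converges in $H'$ to
\[
 \sigma(0)=\beta_0e_0+\sum_{k\ge1}\beta_ke_k,\qquad\beta_0\ne0,\quad
 c\eps_k\le|\beta_k|\le C\eps_k .
\]
Thus $\sigma(0)\notin H^s$. The involution $(x,y)\mapsto(x,-y)$ of $H'\oplus H'$ anticommutes with $D$ and
$\gamma$, so it preserves $\cC_\ext$. Therefore $C_\ext$ acts on $H'$ as the orthogonal projection onto
$\C\sigma(0)$, and $C_\ext e_0\notin H^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Dthm}(3)]
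Let $H'=\bigoplus_{k\ge1}\C^2$ and $G=I$. On the $k$-th block let
\[
 A_t=2^k\begin{pmatrix}1&\eps_k\varphi_k(t)\\ \eps_k\varphi_k(t)&-1\end{pmatrix},
 \qquad\eps_k=\eps_0\varpi(2^{-k}),
\]
with $\eps_0$ small. This family has modulus $O(\varpi)$ in $\cL(H^1,H)$. Let $\sigma_k$ be the solution in
the $k$-th block with $\sigma_k(2^{1-k})=(1,0)$. Then $\|\sigma_k\|_D\le C2^{-k/2}$. By \eqref{duhamel} with
$a=1$ and $b_{21}=-\varphi$, we have $\|Q_<\sigma_k(0)\|_{1/2}\ge c2^{k/2}\eps_k$.

If $\check H_d\subset\check H$, then $\cR:\cD_{\max}\to\check H$ is bounded, by the closed graph theorem.
This forces $\varpi(2^{-k})\le C2^{-k}$, contrary to the assumption.
\end{proof}

\begin{rem}
We do not claim that vanishing mean oscillation is necessary, but it cannot simply be dropped from
Axiom~\ref{ax2}. Let $A_t=A$ for $t<1$ and $A_t=-A$ for $t\ge1$, with $G$ and $\gamma$ constant. Then
$e^{-|t-1||A|}x$ is a square integrable solution with initial value in $H_<$, for every $x\in H^1_<$.
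\end{rem}

\appendix

\section{Fredholm pairs}\label{pairs}

A pair $(X,Y)$ of closed subspaces of a Banach space is \emph{left-Fredholm} if $X+Y$ is closed and its
\emph{nullity} $\dim(X\cap Y)$ is finite. It is \emph{Fredholm} if its \emph{deficiency}, the codimension of
$X+Y$, is finite too. The index is nullity minus deficiency. We use the following facts, see
\cite[Section IV.4]{Ka} and \cite[Appendix A]{BBC}.

The sum $X+Y$ is closed if and only if the sum of the annihilators is closed. In that case, passing to the
annihilators interchanges nullity and deficiency. For a projection $P$, the pair $(X,\im P)$ has the same
closedness, nullity, and deficiency as the operator $I-P:X\to\ker P$. If $P$ and $Q$ are projections with
compact difference, then $(\ker Q,\im P)$ is a Fredholm pair. Moreover, $(X,\im P)$ is Fredholm if and only
if $(X,\im Q)$ is, and then
\begin{equation}\label{stab}
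 \ind(X,\im P)=\ind(X,\im Q)+\ind(\ker Q,\im P).
\end{equation}

\begin{lem}\label{scale}
Let $X_1\subset X_0$ and $Y_1\subset Y_0$ be continuous inclusions of Banach spaces, with $Y_1$ dense in
$Y_0$. Let $T_0:X_0\to Y_0$ be a Fredholm operator which restricts to $T_1:X_1\to Y_1$. If $T_1$ is Fredholm,
then $\ind T_1\le\ind T_0$. Moreover, $T_1$ is Fredholm with $\ind T_1=\ind T_0$ if and only if
$T_0^{-1}(Y_1)=X_1$.
\end{lem}

\begin{proof}
The map $\ker T_1\to\ker T_0$ is injective. By density, the map $\coker T_1\to\coker T_0$ is surjective. Both
are bijective if and only if $T_0^{-1}(Y_1)=X_1$.
\end{proof}

\begin{lem}\label{relind}
If $P$ and $Q$ are $s$-admissible, then the index of $(\ker Q,\im P)$ in $H^r$ is the same for all $|r|\le s$.
\end{lem}

\begin{proof}
It is the index of $Q:PH^r\to QH^r$. Up to compact operators, this map is inverted by $P:QH^r\to PH^r$. So
the two indices add up to $0$. By Lemma~\ref{scale}, both are non-increasing in $r$.
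\end{proof}

\section{Loops of large area}

The following lemma is a form of the sharpness of Young's condition. As is classical, the proof uses lacunary
series. We include it because we need it for arbitrary moduli.

\begin{lem}\label{area}
Let the modulus $\varpi$ violate $(\mathrm D_{1/2})$, and let $I$ be a compact interval of positive length.
Then $\int y\,dx$ is unbounded above on the set of pairs of real Lipschitz functions $x,y$ which are supported
in $I$, bounded by $1$, and have modulus of continuity at most $\varpi$.
\end{lem}

\begin{proof}
Let $\eps_k=\varpi(2^{-k})$ and $c_k=2^{k/2}\eps_k$, so that $\sum c_k^2=\infty$. Fix $L$. Call
$k\in\{0,\dots,L\}$ \emph{good} if $c_l\le2^{|k-l|/4}c_k$ for all $0\le l\le L$. Given $l$, any $k$ which
maximizes $2^{-|k-l|/4}c_k$ is good, and it satisfies $c_l\le2^{-|k-l|/4}c_k$. Hence
$\sum_{l\le L}c_l^2\le C\sum_{k\text{ good}}c_k^2$. On $[0,2\pi]$ put
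\[
 x=\sum_{k\text{ good}}\eps_k(1-\cos2^kt),\qquad
 y=\sum_{k\text{ good}}\eps_k\sin2^kt,
\]
and extend by zero. Then $\int y\,dx=\pi\sum_{k\text{ good}}c_k^2$ tends to infinity with $L$.

For good $k<l$ we have $\eps_l\le2^{-(l-k)/4}\eps_k$ and $2^k\eps_k\le2^{-(l-k)/4}2^l\eps_l$. Split the sum
$\sum_{k\text{ good}}\eps_k\min(1,2^kh)$ at $2^{-k}=h$. Each part is then at most a constant times its term
closest to the splitting point. That term is at most $\varpi(h)$, because $\varpi$ is non-decreasing and
$\varpi(h)/h$ is non-increasing. So $x$ and $y$ have modulus at most $C\varpi$, uniformly in $L$. It remains to
map $[0,2\pi]$ affinely onto $I$ and to multiply by a small constant depending only on $I$ and $\varpi$.
\end{proof}

\end{document}
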